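# Tracy–Widom Law for Dynamic Hysteresis and the Location of the Coercivity Plateau

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coercivity of a noisy bistable system is nearly constant over a wide range of driving rates. Its scaling function has been known only numerically or approximately. We determine it rigorously for the stochastic $\phi^4$ model at weak noise $\sigma$. For driving rates $v_H\sim\sigma^2$, the hysteresis curve converges to a Tracy–Widom distribution function whose index $\beta\propto v_H/\sigma^2$ is set by the driving rate. The coercivity is then given by its $2/3$ quantile and the loop area by its mean. We also prove a coercivity formula for all slower rates down to the near-equilibrium regime. It shows that the reported relations $v_P\sim\sigma^2$ and $H^*-H_P\sim\sigma^{4/3}$, with $H^*$ the spinodal field, describe the edge of the plateau and fail at its flattest point. With the slope measured over any fixed ratio of rates, that point satisfies $H_P\to0.659H^*$ and $\ln v_P\sim-\sigma^{-2}$.

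*Introduction.*—A bistable system in a swept field switches late because it relaxes slowly, or early because noise carries it over the barrier. Without noise, the delay past the spinodal grows as the $2/3$ power of the rate [1]. With noise, Berglund and Gentz bounded the switching field up to constants and logarithms [2]. The dynamics near the spinodal is known to depend on a single rate-to-noise ratio [3,4]. For slow sweeps one usually integrates a Kramers rate along the ramp [5–7]. Chen, Zhao, and Ma organized these regimes into a *coercivity landscape* and proposed finite-size scalings for its plateau [8]. Later studies added further scaling forms [9] and a crossover to a $1/3$ law for the loop area [10]. Most recently, Li *et al.* found no $1/3$ law numerically and described the crossover by a frozen-field approximation [11].

Three questions remain. i) What is the exact function onto which the curves of Refs. [8,11] collapse? ii) Does the rate description remain valid as the barrier becomes small? iii) Where is the plateau point, which Ref. [8] defines as the minimum of the logarithmic slope of the coercivity?

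We answer these questions in the weak-noise limit. The main tool is a time reversal that turns switching at the spinodal into the diffusion used by Ramírez, Rider, and Virág to describe the largest eigenvalue of a random matrix [12]. To our knowledge, this identification has not been made for hysteresis. The proofs are completed in the End Matter.

*Coercivity in the driven stochastic $\phi^4$ model.*—The model of Ref. [8] has free energy $a_2\phi^2/2+a_4\phi^4/4-H\phi$ with $a_2<0$, kinetic coefficient $\lambda$, noise variance $2\lambda\sigma^2$, and sweep rate $\lambda v_H$. We measure $\phi$ in units of $\phi_s=\sqrt{|a_2|/3a_4}$, $H$ in units of $|a_2|\phi_s$, and time in units of $1/(\lambda|a_2|)$. Then

$$d\phi=b\,dt+\sqrt{2D}\,dW,\qquad b=-\partial_\phi f=H+\phi-\phi^3/3,\tag{1}$$

with $D=3a_4\sigma^2/a_2^2$ and $dH/dt=v=v_H/(a_2^2\phi_s)$. The spinodal field is $H^*=2/3$, where the noiseless state jumps from $-1$ to $2$.

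The sweep starts in equilibrium at a fixed field $-H_m<-H^*$. We write $m(H)=\langle\phi\rangle$ and define the coercivity by $m(H_c)=0$. The loop formed by this branch and its mirror image has area $A=-2\int_{-H_m}^{H_m}m\,dH$.

For $H=\frac23\cos3\psi$ with $0<\psi<\pi/3$, the drift has zeros $\phi_-<\phi_u<\phi_+$. Let $\ell=\phi_u-\phi_-$, and let $U=f(\phi_u)-f(\phi_-)$ be the barrier. Then

$$\phi_+=2\cos\psi,\quad \ell=2\sqrt3\sin\psi,\quad U=\ell^3\phi_+/12,\quad dU/dH=-\ell.\tag{2}$$

The slope of the landscape obeys an exact identity (Lemma 1). If $T$ is the time at which the field reaches $H_c$, then

$$\frac{dH_c}{dv}=\bar\tau\equiv\frac{\int_0^T\tau R(\tau)\,d\tau}{\int_0^TR(\tau)\,d\tau},\qquad R(\tau)=\Big\langle e^{\int_{T-\tau}^T(1-\phi_t^2)\,dt}\Big\rangle.\tag{3}$$

Thus $H_c$ increases strictly with $v$, and its slope is the memory time of the response.

*Finite-time scaling function.*—Let $X_\beta$ have the Tracy–Widom law of index $\beta>0$, with distribution function $F_\beta$. Reference [12] proves that $F_\beta(a)$ is the probability that the solution of

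$$dp=(r-p^2)\,dr+\frac{2}{\sqrt\beta}\,dB,\qquad p(a)=+\infty,\tag{4}$$

never reaches $-\infty$, where $B$ is a Brownian motion. Both tails of the law are nonzero and decay faster than exponentially [12], and the law is log-concave [13]. Hence $F_\beta$ is continuous and strictly increasing. We define $Q_\beta$ by $F_\beta(Q_\beta)=2/3$.

For $\beta=\infty$ we set $X_\infty=Q_\infty=-2.338\ldots$, the largest zero of the Airy function. The characterization (4) then holds by Sturm's theorem.

Our first main result is the following.

**Theorem 1.** *Let $D,v\to0$ with $2v/D\to\beta\in(0,\infty]$. At every continuity point $a$ of $F_\beta$,*

$$m(H^*-av^{2/3})\to2-3F_\beta(a).\tag{5}$$

*Moreover,*

$$H_c=H^*-[Q_\beta+o(1)]\,v^{2/3},\qquad A=\tfrac92-6\,[\langle X_\beta\rangle+o(1)]\,v^{2/3}.\tag{6}$$

In the original variables, $\beta=2v_H/(\sigma^2\sqrt{3|a_2|a_4})$. The quantile is $2/3$ because a mixture of the states $-1$ and $2$ has zero mean when two thirds of it has not yet switched.

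The curve onto which the data of Ref. [8] collapse is therefore

$$(H^*-H_c)/D^{2/3}\to(\beta/2)^{2/3}Q_\beta .$$

At $v=D/2$ and $v=D$, the hysteresis curve follows the largest-eigenvalue laws of the Gaussian orthogonal and unitary ensembles, which have Painlevé II representations [14]. Their tabulated means, $-1.2065$ and $-1.7711$ [15], give $A-9/2\simeq7.24v^{2/3}$ and $10.63v^{2/3}$. The noiseless value is $14.03v^{2/3}$.

Equation (6) also bears on the $1/3$ law. As $\beta\to0$, $\beta^{2/3}X_\beta$ is asymptotic in probability to $[\frac32\ln(1/\beta)]^{2/3}$ [16]. Log-concavity and Jensen's inequality give $F_\beta(\langle X_\beta\rangle)\ge1/e$, so $\beta^{2/3}\langle X_\beta\rangle\to\infty$. A positive power of $v$ added to a rate-independent offset would leave this quantity bounded. The $1/3$ law of Ref. [10] is therefore not the asymptotic slow-driving behavior of this model, in agreement with the numerics of Ref. [11].

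*The activated regime.*—For slower sweeps, define the increasing function

$$V(H)=\frac{D}{2\pi}\sqrt{\frac{\phi_+^2-1}{3}}\;e^{-U(H)/D}.\tag{7}$$

It equals $D/\ell$ times the Kramers rate, and $V(0)\propto De^{-3/(4D)}$.

**Theorem 2.** *Let $D\to0$.*

*(a) Suppose $v/D\to0$ and $v/V(0)\to\infty$. Define $\hat H$ by $V(\hat H)=v$, and evaluate $\ell$ and $\phi_\pm$ at $\hat H$. For each real $z$,*

$$m(\hat H+zD/\ell)=\phi_+-(\phi_+-\phi_-)\,e^{-e^z}+o(1).\tag{8}$$

*Consequently,*

$$H_c=\hat H+\frac D\ell\Big[\ln\ln\Big(1+\frac{|\phi_-|}{\phi_+}\Big)+o(1)\Big].\tag{9}$$

*(b) Suppose $v/V(0)\to\nu\in(0,\infty)$. Then $\sqrt3H_c/D\to z_\nu$, the unique zero of*

$$M(z)=\int_0^\infty\frac{(\sinh z-\nu s/2)\,e^{-s}\,ds}{\sqrt{1+(\sinh z-\nu s/2)^2}}.\tag{10}$$

The integrand increases with $z$ and decreases with $\nu$, so $z_\nu$ is positive and strictly increasing.

These are the forms predicted by classical rate arguments [5–7,17]. Sharp rigorous results are available for driven barriers bounded away from zero [18]. Theorem 2 allows the barrier to vanish, provided only that $U/D\to\infty$, however slowly. Theorems 1 and 2 thus leave no gap between them.

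*Finite-size scaling of the plateau point.*—Let $\alpha(v)=d\ln H_c/d\ln v$. The slope measured between two rates in a fixed ratio $\gamma>1$ is

$$\alpha_\gamma(v)=\frac{\ln[H_c(\gamma v)/H_c(v)]}{\ln\gamma}.$$

We minimize over $V(0)\le v\le1$, the range between near-equilibrium and fast driving, and write $H_P=H_c(v_P)$. Our second main result locates the minimum.

**Theorem 3.** *Let $D\to0$.*

*(a) Fix $\gamma>1$, and define $\psi_P$ by $\cos2\psi_P=(1+\sqrt{33})/8$. Every minimizer $v_P$ of $\alpha_\gamma$ satisfies*

$$\frac{H_P}{H^*}\to\cos3\psi_P\approx0.659,\qquad D\ln v_P\to-U(\psi_P)\approx-0.146,\tag{11}$$

*and $\alpha_\gamma(v_P)/D\to(\sqrt3/4)/(\sin\psi_P\cos3\psi_P)\approx2.35$.*

*(b) Every minimizer $v_P$ of the derivative $\alpha$ satisfies $v_P/\sigma^2\to0$ and $(H^*-H_P)/\sigma^{4/3}\to\infty$.*

*Proof.* Every sequence of rates has a subsequence of one of three types.

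If $v/V(0)\to\nu$, Theorem 2(b) gives a positive limit for $\alpha_\gamma$. Hence $\alpha_\gamma/D\to\infty$.

If $v/D$ is bounded below, Lemma 4 gives $\alpha/D\to\infty$. The same holds for $\alpha_\gamma$, which is an average of $\alpha$.

In the remaining case, Theorem 2(a) applies. Since $(\ln V)'=\ell/D+O(1)$, multiplying $v$ by $\gamma$ shifts $\hat H$ by $(D/\ell)[\ln\gamma+o(1)]$. By Eq. (9), it shifts $H_c$ by the same amount. As $\hat H\ell/D\to\infty$,

$$\alpha_\gamma=\frac{D\,[1+o(1)]}{\hat H\,\ell(\hat H)},\qquad H\ell=\frac{2}{\sqrt3}(\sin4\psi-\sin2\psi).\tag{12}$$

On $0\le\psi\le\pi/6$, the product $H\ell$ vanishes at both ends. Its only critical point solves $2\cos4\psi=\cos2\psi$, that is, $\psi=\psi_P$. This proves (a).

It follows that $\min\alpha=O(D)$, so Lemma 4 forces $v_P/D\to0$ in (b). Equation (9) and the monotonicity of $H_c$ then give $U(H_P)/D\to\infty$. Since $U$ is of order $(H^*-H)^{3/2}$, this proves (b). ∎

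The scaling argument of Ref. [8] therefore identifies the crossover correctly, but the landscape becomes flatter still at lower rates. For the parameters used there, $U(\psi_P)/D\approx0.78/\sigma^2$. The two locations separate clearly only at small $\sigma$, where the plateau point is hard to reach in simulations.

*Concluding remarks.*—The weak-noise landscape is summarized below.

| Driving rate | Coercivity | Feature |
|---|---|---|
| $v=\nu V(0)$ | $Dz_\nu/\sqrt3$ | onset of the plateau |
| $V(0)\ll v\ll D$ | Eq. (9) | flattest point at $0.659H^*$ |
| $v=\beta D/2$ | $H^*-Q_\beta v^{2/3}$ | Tracy–Widom crossover |
| $D\ll v\ll1$ | $H^*+2.338v^{2/3}$ | deterministic delay |

Three comments delimit these results. i) They are limit theorems, and we have not estimated their rates of convergence. The value $0.659$ is proved for every fixed $\gamma>1$; for the derivative itself we prove only Theorem 3(b). ii) The limit (4) depends only on the local form of the spinodal, so we expect it to govern the Curie–Weiss model as well. We have not proved this, and spatial nucleation is outside our setting. iii) In a bistable device described by Eq. (1), changing the sweep rate tunes $\beta$ continuously. This offers a way to measure the whole Tracy–Widom family in one system.

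## End Matter

Throughout, $D\le1$, $\mathcal L=b\,\partial_\phi+D\partial_\phi^2$, and $\pi_H\propto e^{-f/D}$ is the equilibrium density. Positive constants $c,C$ may change from line to line. For bounded fields, Itô's formula applied to $\phi^{2n}$ bounds every moment uniformly in $D$ and $v$. Solutions of Eq. (1) driven by the same noise never cross.

*Monotonicity.*—We begin with two facts that hold at any noise strength.

**Lemma 1.** *The mean $m$ increases strictly with $H$ and has a unique zero $H_c>0$, which satisfies Eq. (3).*

*Proof.* Waiting at $-H_m$ before the sweep changes nothing. We may therefore use a fixed total duration, with field $\max(-H_m,H-v\tau)$ at time $\tau$ before the observation.

For fixed noise, the response of the final value of $\phi$ to that field is $\exp\int_{T-\tau}^T(1-\phi_t^2)\,dt\le e^\tau$. This bound permits differentiation under the average, giving

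$$\partial_Hm=\int_0^TR\,d\tau>0,\qquad\partial_vm=-\int_0^T\tau R\,d\tau.$$

Comparison with constant fields shows that $m(0)<0$ and that $m>0$ for large $H$. The implicit function theorem gives Eq. (3). ∎

The same coupling shows that $\mathbb P(\phi\le x)$ is nonincreasing in $H$.

**Lemma 2.** *The density $P$ of $\phi$ satisfies $P(x)\le e^{-f(x)/D}\big/\int_{-\infty}^xe^{-f/D}$. Also, $\mathbb P(\phi>x)\le\pi_H(\phi>x)$.*

*Proof.* Replace the ramp by a staircase and set $g=P/\pi_H$, which initially equals $1$. At constant field, reversibility implies that $g$ evolves by $e^{t\mathcal L}$. This preserves monotonicity because trajectories do not cross. A step $\Delta H>0$ multiplies $g$ by a constant times $e^{-\phi\Delta H/D}$. Hence $g$ is always nonincreasing.

The second claim follows at once, and the first follows from $1\ge g(x)\int_{-\infty}^x\pi_H$. Both survive the limit of fine steps. ∎

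*Proof of Theorem 1.*—Here $\eta\equiv D+v\le Cv$.

**Step 1: early escape is rare.** For $H<H^*$, let $\rho=-1-\phi_-$. Then $H^*-H=\rho^2+\rho^3/3$ and $|d\rho/dH|\le1/(2\rho)$. For $\phi=-1-\xi\le-1$ and $y=\phi-\phi_-$,

$$b=-Ky,\qquad K=\xi+\rho+(\xi^2+\xi\rho+\rho^2)/3\ge\rho.$$

Let $t_*$ be the first time that $\phi\ge-1$. Put $u=\rho\max(y,0)^2/4\eta$ and $G=\exp(u-\rho^3/4\eta)$, so that $G=1$ at $\phi=-1$. At fixed $\phi$, $u$ does not increase with time. Before $t_*$ we therefore have

$$(\partial_t+\mathcal L)G\le\rho G\Big(\frac{3v}{8\eta}+\frac{D}{2\eta}-u\Big)\le\rho G\Big(\frac12-u\Big)\le\frac\rho2e^{-\rho^3/4\eta}.$$

Initially, $G\le e^{-c/\eta}$ outside an event of probability at most $Ce^{-c/\eta}$. Optional stopping, with $dt\le C\rho\,|d\rho|/v$, yields

$$\mathbb P(t_*\le t)\le C\exp[-c(H^*-H_t)^{3/2}/v].\tag{13}$$

**Step 2: the backward flow.** Set $\epsilon=v^{1/3}$ and fix $x\in(-1,2)$. Using the same noise, solve Eq. (1) backward from the value $x$ at the field $H^*-a\epsilon^2$. This is a pathwise form of Siegmund duality [19]. With $H=H^*-r\epsilon^2$ and $\phi=-1+\epsilon p_\epsilon$,

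$$dp_\epsilon=(r-p_\epsilon^2+\epsilon p_\epsilon^3/3)\,dr+\kappa\,dB,\qquad p_\epsilon(a)=(x+1)/\epsilon,$$

where $\kappa=\sqrt{2D/v}\to2/\sqrt\beta$. The physical trajectory ends below $x$ exactly when it lies below this backward solution.

Fix a continuous path $B$ with $B(a)=0$ and a bounded range of $r$. Let $p^a$ solve Eq. (4), with explosion time $\zeta$. We claim that $p_\epsilon\to p^a$ on $(a,\zeta)$, and that $p_\epsilon$ reaches $-\infty$ by time $\zeta+o(1)$ if $\zeta<\infty$.

Put $\tilde p=p_\epsilon-\kappa B$ and take $n$ large. Since $x+1<3$, we have $\tilde p'\le-c\tilde p^2$ while $n\le\tilde p\le(x+1)/\epsilon$. Thus $\tilde p$ falls to $n$ in a time $O(1/n)$ and never exceeds $n$ again. Likewise, it explodes within a time $O(1/n)$ of reaching $-n$.

The angle $\vartheta=\arctan\tilde p$ satisfies

$$\vartheta'=r\cos^2\vartheta-(\sin\vartheta+\kappa B\cos\vartheta)^2+\frac{\epsilon p_\epsilon^3}{3(1+\tilde p^2)}.$$

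The first two terms are Lipschitz in $\vartheta$ and give the corresponding equation for $p^a$. The last term is bounded during the initial descent and is $O(\epsilon n)$ while $|\tilde p|\le n$. Gronwall's inequality proves the claim, on letting $\epsilon\to0$ and then $n\to\infty$.

**Step 3: the limiting law.** If $p_\epsilon$ explodes to $-\infty$ during the sweep, the physical trajectory ends above $x$. Hence $\limsup\mathbb P(\phi\le x)\le F_\beta(a)$.

For the lower bound, extend $B$ to the left and take $a'<a$. Suppose that $p^{a'}$ never explodes, an event of probability $F_\beta(a')$. Then $h=p^a-p^{a'}$ is positive and finite on $(a,\infty)$, and

$$h'=h^2-2p^ah.$$

If $p^a$ were eventually nonpositive, $h$ would blow up. So for every $L$ there is an $r>L$ with $p^a(r)>0$, and hence with $p_\epsilon(r)>0$ for small $\epsilon$.

By Eq. (13), the physical trajectory stays below $-1$ up to the field $H^*-L\epsilon^2$, except with probability $Ce^{-cL^{3/2}}$. It then lies below the backward solution. Fatou's lemma gives

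$$\liminf\mathbb P(\phi\le x)\ge F_\beta(a')-Ce^{-cL^{3/2}}.$$

Let $L\to\infty$ and $a'\uparrow a$. We obtain $\mathbb P(\phi\le x)\to F_\beta(a)$ for every $x\in(-1,2)$.

For $x<-1$ or $x>2$, the noiseless backward solution at $H^*$ reaches $-\infty$ or $+\infty$, respectively, in finite time. The noisy one does so with probability tending to one. Therefore

$$\text{law of }\phi\;\to\;F_\beta(a)\,\delta_{-1}+[1-F_\beta(a)]\,\delta_2.\tag{14}$$

The moment bounds give Eq. (5), and monotonicity of $m$ gives the formula for $H_c$.

**Step 4: the area.** Let $m_0=\phi_-$ for $H<H^*$ and $m_0=\phi_+$ for $H>H^*$. Its loop area is $2[f(-1)-f(2)]_{H^*}=9/2$. We split $\int(m-m_0)\,dH$ at $H_\pm=H^*\pm Lv^{2/3}$.

Below $H_-$, use $\Psi=\int_0^\xi d\xi'/K$. It satisfies

$$b\,\partial_\phi\Psi=\phi-\phi_-,\qquad 0\le\Psi\le C+|\ln\rho|,\qquad|\partial_\phi^2\Psi|+|\partial_H\Psi|\le C/\rho^2.$$

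Itô's formula, stopped at $t_*$, shows that trajectories with $t<t_*$ contribute $O(v|\ln v|)$. By Eq. (13) and the Cauchy–Schwarz inequality, the others contribute at most $Cv^{2/3}\int_L^\infty e^{-cs^{3/2}}ds$.

Above $H_+$, write $b=-\frac13(\phi-\phi_+)[(\phi+\phi_+/2)^2+\omega^2]$, where $\omega^2=\frac34(\phi_+^2-4)$ is of order $H-H^*$. The function $\Psi=-(3/\omega)\arctan[(\phi+\phi_+/2)/\omega]$ satisfies

$$b\,\partial_\phi\Psi=\phi-\phi_+,\qquad|\Psi|\le C/\omega,\qquad|\partial_\phi^2\Psi|+|\partial_H\Psi|\le C/\omega^3.$$

Itô's formula bounds this contribution by $Cv^{2/3}L^{-1/2}$.

Between $H_-$ and $H_+$, Eq. (5) gives $3v^{2/3}\{\int_{-L}^L[\mathbf 1_{a>0}-F_\beta(a)]\,da+o(1)\}$. The integral tends to $\langle X_\beta\rangle$ as $L\to\infty$, which completes Eq. (6). ∎

*Two-state reduction.*—Take $-1/3\le H<H^*$, so that the right well is uniformly nondegenerate. Set $\Lambda=\ell^3/D$, which is of order $U/D$. Normalize $f(\phi_u)=0$ and define

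$$Z_<(x)=\int_{-\infty}^xe^{-f/D},\quad Z_>(x)=\int_x^\infty e^{-f/D},\quad Z_-=Z_<(\phi_u),\quad Z_+=Z_>(\phi_u).$$

Let $w=e^{f/D}Z_</Z_-$ for $x\le\phi_u$, and $w=e^{f/D}Z_>/Z_+$ for $x\ge\phi_u$. Put $N=\int w$ and $k_\pm=D/(NZ_\pm)$.

**Lemma 3.** *Let $S=\mathbb P(\phi<\phi_u)$, and let $\bar S$ solve*

$$v\,d\bar S/dH=-k_-\bar S+k_+(1-\bar S),\qquad\bar S(-1/3)=1.$$

*Then $|S-\bar S|\le Ce^{-cU/D}$, uniformly in $v>0$.*

*Proof.* We may assume $\Lambda\ge1$. Write $\mathcal E$ for any bound of the form $Ce^{-c\Lambda}$, which absorbs powers of $\Lambda$.

Define $q(x)=N^{-1}\int_x^\infty w$. It is continuously differentiable, with $\mathcal Lq=-k_-$ below $\phi_u$ and $\mathcal Lq=k_+$ above it. Hence

$$v\frac{d\langle q\rangle}{dH}=-k_-S+k_+(1-S)+v\langle\partial_Hq\rangle.\tag{15}$$

We need three estimates. Let $I=[\phi_u-\ell/4,\phi_u+\ell/4]$.

(i) *The barrier region is nearly empty.* Integrating $f'=\frac13(\phi-\phi_-)(\phi-\phi_u)(\phi-\phi_+)$ gives $f-f(\phi_-)\ge c\ell^3$ on $I$. There we also have $Z_<\ge c\ell\Lambda^{-1/2}e^{-f(\phi_-)/D}$. Lemma 2 yields $\mathbb P(\phi\in I)\le\mathcal E$.

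(ii) *The weight $w$ is concentrated in $I$.* On $[\phi_-,\phi_+]$,

$$w\le e^{f/D}\le e^{-c\ell(x-\phi_u)^2/D}.$$

Beyond either well, convexity gives $w\le Z_\pm^{-1}\min(C\ell,D/|b|)$, where $Z_-\ge c\ell e^{c\Lambda}$ and $Z_+\ge ce^{c/D}$. We have $|b|\ge(\phi_--x)^2$ on the left, and cubic growth of $|b|$ on the right. Using $D\le\ell^3$, we obtain

$$\int_{I^c}w\Big[1+\frac{\max(x-\phi_u,0)}{\ell}\Big]dx\le\ell\,\mathcal E.$$

Integration near $\phi_u$ gives $N\ge c\ell\Lambda^{-1/2}$.

(iii) *The field dependence of $w$ is controlled.* The quantity $D\partial_H\ln[e^{f(x)/D}Z_<(x)]$ equals the equilibrium mean of $\phi-x$ conditioned on $\phi<x$. For $x\le\phi_u$ this is $O(\ell)$, because the left well has thermal width $O(\sqrt{D/\ell})$.

For $x\ge\phi_u$, the analogous expression with $Z_>$ is $\max(x,\phi_+)-x+O(\ell)$. The derivatives of $\ln Z_\pm$ are these expressions at $x=\phi_u$, plus an endpoint term of size $D|d\phi_u/dH|/Z_\pm\le CD/\ell^2\le C\ell$. Subtracting gives

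$$D|\partial_H\ln w|\le C\ell+\max(x-\phi_u,0).$$

By (ii) and (iii), outside $I$ we have $|q-\mathbf 1_{x<\phi_u}|\le\mathcal E$ and $|\partial_Hq|\le(\ell/D)\mathcal E$. Inside $I$ we have $|\partial_Hq|\le C\ell/D$. With (i), this gives

$$|\langle q\rangle-S|\le\mathcal E,\qquad\langle|\partial_Hq|\rangle\le(\ell/D)\,\mathcal E.$$

By Eq. (15), the difference $\Delta=\langle q\rangle-\bar S$ obeys

$$\Delta'=-\frac{k_-+k_+}{v}\big(\Delta+S-\langle q\rangle\big)+\langle\partial_Hq\rangle.$$

Variation of constants therefore gives

$$|\Delta(H)|\le|\Delta(-1/3)|+\sup_{[-1/3,H]}|S-\langle q\rangle|+\int_{-1/3}^H\langle|\partial_Hq|\rangle\,dH'.$$

The first term is at most $Ce^{-c/D}$ by Lemma 2. The other two are at most $Ce^{-cU(H)/D}$, since $\ell\,dH=-dU$. ∎

*Proof of Theorem 2.*—In case (b), set $\hat H=0$. In both cases, $\Lambda\to\infty$ at $\hat H$. Write $H=\hat H+zD/\ell$ with $z$ bounded. Over this window, the three zeros move by $o(\ell)$.

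We first relate $m$ to $S$. Fix a small $\delta>0$. Choose a smooth cutoff $\chi\in[0,1]$ that vanishes within $\delta\ell$ of the three zeros, equals $1$ beyond $2\delta\ell$, and has $|\chi'|\le C/(\delta\ell)$. Define $\Psi'=\chi/b(\cdot,\hat H)$. The factorization of $b$ gives

$$\int|\Psi'|\le C_\delta/\ell,\qquad|\Psi'|\le C_\delta/\ell^2,\qquad|\Psi''|\le C_\delta/\ell^3.$$

Thus $\mathcal L\Psi=\chi+O(1/\Lambda)$ throughout the window. A unit interval of $z$ lasts a time $D/(\ell v)$, so Itô's formula gives

$$\int\langle\chi\rangle\,dz=O(v/D+1/\Lambda)\to0.$$

Estimate (i) removes the mass near $\phi_u$. Using the moment bounds and Lemma 3, and letting $\delta\to0$, we find on bounded intervals

$$\int\big|m-\bar S\phi_--(1-\bar S)\phi_+\big|\,dz\to0.\tag{16}$$

It remains to compute $\bar S$. After rescaling $\phi-\phi_u$ by $\ell$, Laplace's method applies uniformly as $\Lambda\to\infty$. It gives

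$$k_-\simeq\frac{\sqrt{f''(\phi_-)|f''(\phi_u)|}}{2\pi}\,e^{-U/D}=\frac{\ell V}{D}\simeq\frac{dV}{dH}.$$

In case (a), $\hat H/D\to\infty$. Hence $v^{-1}\int_{-1/3}^Hk_-\,dH'\to e^z$, and the part of this integral below $\hat H/2$ tends to zero. Above $\hat H/2$, we have $k_+/k_-=Z_-/Z_+\le Ce^{-c\hat H/D}\to0$. The rate equation then gives $\bar S\to e^{-e^z}$.

In case (b), $Dk_\mp/(\ell v)\to e^{\pm z}/\nu$. Any limit $M$ of $1-2\bar S$ is therefore a bounded solution of

$$\nu\,dM/dz=2\sinh z-2M\cosh z.$$

The unique bounded solution is Eq. (10).

Since $m$ is monotone and the limits are continuous, Eq. (16) implies pointwise convergence. In case (a) we argue along subsequences on which $\hat H$ converges. The limiting profiles are strictly increasing, so their zeros give the stated coercivities. ∎

*The slope at and beyond the crossover.*—The last ingredient of Theorem 3 follows from Eq. (3).

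**Lemma 4.** *Fix $c_0>0$ and $\gamma>1$. As $D\to0$, $\alpha/D\to\infty$ uniformly for $c_0D\le v\le\gamma$.*

*Proof.* We have $\alpha=v\bar\tau/H_c$. Also $H_c(v)\le H_c(\gamma)\le C$, because $H_c(\gamma)$ tends to its noiseless value. Since $R(\tau)\le e^\tau$, for every $s<T$,

$$\bar\tau\ge s\,\frac{\int_s^TR}{e^s+\int_s^TR}.\tag{17}$$

Jensen's inequality gives $R(\tau)\ge e^{-C\tau}$, and $T\ge H_m/\gamma$. Taking $s=H_m/(2\gamma)$ shows that $\bar\tau\ge c$. This settles sequences with $v/D\to\infty$.

Now suppose $2v/D\to\beta<\infty$. By Eq. (14) and monotonicity in $H$, the law of $\phi_T$ tends to $\frac23\delta_{-1}+\frac13\delta_2$. Over any fixed time interval before $T$, trajectories approach the noiseless flow at $H^*$, for which $-1$ is a fixed point. A trajectory ending at $-1+o(1)$ therefore stays at $-1+o(1)$ throughout that interval.

It follows that $\liminf R(\tau)\ge2/3$ for every fixed $\tau$. Fatou's lemma gives $\int_s^TR\to\infty$ for every fixed $s$, and Eq. (17) gives $\bar\tau\to\infty$. Hence $\alpha/D\ge c\bar\tau\to\infty$. ∎
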